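# Incompressibility of the ν=1 Quantum Hall Bilayer at Large Density Imbalance and Arbitrary Layer Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the ν=1 state of a gate-screened bilayer without tunneling remains incompressible when its second layer begins to fill. For every layer separation there is a range of interlayer bias in which both layers hold a finite density of carriers and the chemical potential jumps at ν=1. The jump is bounded below independently of system size, and the bound does not vanish on approaching the single layer state. We also show that in a finite system the ν=1 ground state is nondegenerate at every separation and every imbalance. Both results concern the full lowest Landau level Hamiltonian.

At total filling factor ν=1, two closely spaced layers can form a quantum Hall (QH) state described by Halperin's wavefunction $\Psi_{111}$ [1,2]. Hamilton *et al.* observed that this state, unlike the one at ν=3/2, survives charge transfer between the layers and connects continuously to the single layer ν=1 state [3]. Later experiments found that imbalance can strengthen it, and can restore it in samples that are incoherent at balance [4]. The theory of these effects rests on Hartree-Fock calculations [5] and on models of dilute excitons [6]. A recent analysis finds no controlled treatment beyond Hartree-Fock at nonzero layer separation $d$ [7]. The exact results at $d=0$ [8] and the recent bounds on the Laughlin gap [9] use explicitly known ground states. A charge gap that allows for gapless neutral modes has lately been proved for the Hubbard model [10], but there the repulsion dominates the hopping. The bilayer has no such ratio of energies.

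Here we prove that the charge gap stays open through the onset of occupation of the second layer, at every $d>0$. To our knowledge this is the first proof of incompressibility for a ν=1 bilayer without tunneling with $d>0$ and both layers partly filled. We first use a reflection symmetry between the layers to obtain results at all imbalances. We then show that isolated defects cost energy, and finally that excess charge must produce a proportional number of defects.

The system consists of two identical thin layers of spin-polarised carriers at heights $\pm d/2$, between grounded gates at $\pm d_g$. Any $0<d<2d_g$ is allowed. The layers are square tori of area $\mathcal A=2\pi N_\phi$, and the units are the magnetic length and the Coulomb energy. The interlayer interaction is $V$ and the intralayer interaction is $V+U$, where, before periodisation,

$$
\tilde V(q)=\frac{4\pi}{q}\frac{\sinh^2 q(d_g-d/2)}{\sinh 2qd_g},\qquad
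U(r)=\frac4{d_g}\sum_{j\ge1}\sin^2\!\frac{j\pi d}{2d_g}\,K_0\!\Big(\frac{j\pi r}{d_g}\Big).
$$

Throughout, $C$ denotes a positive constant depending only on $d$ and $d_g$, which may change from line to line. We need two properties of these potentials. First, $U$ is integrable and $U(r)\ge C^{-1}e^{-Cr}$. Second, $V=\varphi*\varphi+f*f$ with $\varphi$ a positive Gaussian and $f$ real, even and integrable. To see this, take $\tilde\varphi=\kappa e^{-q^2/4}$ with $\kappa$ so small that $\tilde\varphi^2\le\tilde V/2$. Then $\tilde f=(\tilde V-\tilde\varphi^2)^{1/2}$ is a Schwartz function.

Let $\Pi$ project onto the lowest Landau level, and put $\pi_x=\Pi(\cdot,x)$. With $|x-y|$ the distance on the torus, $|\Pi(x,y)|\le Ce^{-|x-y|^2/5}$. Also $\Pi e^{iq\cdot x}\Pi=e^{-q^2/4}\tau_q$, where the unitary magnetic translations $\tau_q$ span all one-body operators. We write $c(u)$ for the annihilator of an orbital $u$, $c_x=c(\pi_x)$, and $\hat a$ for the second quantisation of a one-body operator $a$. For a function $v$ we put $v_z=v(\cdot-z)$ and $\rho(v)=\int v(x)c_x^\dagger c_x\,dx$.

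We describe the majority layer by its vacancies, called holes ($h$), and call the carriers of the other layer electrons ($e$) [11]. The total number of carriers is then $N_\phi+Q$, with $Q=N_e-N_h$. Up to a constant and a multiple of $Q$, the projected Hamiltonian is

$$
H=\frac12\sum_{v=\varphi,f}\int\big[\rho_e(v_z)-\rho_h(v_z)\big]^2dz+K_e+K_h-\frac\delta2(N_e+N_h),\tag{1}
$$

where $K=\frac12\iint U(x-y)c_x^\dagger c_y^\dagger c_yc_x\ge0$. The one-body terms produced by this rewriting commute with every $\tau_q$, so they are multiples of $N_e$ and $N_h$. They only shift the chemical potential and the zero of the interlayer bias $\delta$.

Let $E(n,m)$ be the lowest energy with $N_e=n$ and $N_h=m$, and let $E(Q)$ be the lowest energy at given $Q$. Our results are as follows.

**(A)** *For every $d$, $N_\phi$ and $n$, the ground state with $N_e=N_h=n$ is nondegenerate and has nonzero overlap with $\Psi_{111}$. Moreover $2E(n,m)\ge E(n,n)+E(m,m)$.*

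**(B)** *For every $d$ and $d_g$ there are $\delta_0,\gamma>0$ such that, for all $N_\phi$, all $Q$ and all $\delta\le\delta_0$,*

$$
E(Q)-E(0)\ge\gamma|Q|.\tag{2}
$$

*For $\delta<0$ the ground state is the single layer ν=1 state. For $0<\delta\le\delta_0$ the second layer holds $n$ carriers, with*

$$
\delta N_\phi/C\le n\le1+CN_\phi/\ln^2\delta.\tag{3}
$$

By (2), the chemical potential jumps by at least $2\gamma$ at ν=1. By (3), the minority filling factor is positive in the thermodynamic limit and tends to zero with $\delta$.

We begin with (A), which adapts Lieb's spin reflection argument [12]. Hole orbitals are the complex conjugates of electron orbitals. A bilayer state is therefore a matrix $M$ on the Fock space $\mathcal F$ of one layer, with electron densities acting from the left and hole densities from the right. The inner product is the Hilbert-Schmidt one, and $\Psi_{111}$ is the identity on the $n$-particle space. Equation (1) becomes

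$$
\langle M,HM\rangle=\frac12\sum_v\int\big\|[\rho(v_z),M]\big\|_2^2\,dz+\mathrm{Tr}\,(MM^\dagger+M^\dagger M)(K-\tfrac\delta2N).
$$

Take a singular value decomposition $M=\sum\lambda_i|u_i\rangle\langle w_i|$. For Hermitian $A$,

$$
\mathrm{Tr}\,M^\dagger AMA=\sum_{ij}\lambda_i\lambda_j\langle u_i|A|u_j\rangle\langle w_j|A|w_i\rangle
\le\tfrac12\sum_{ij}\lambda_i\lambda_j\big(|\langle u_i|A|u_j\rangle|^2+|\langle w_i|A|w_j\rangle|^2\big).
$$

With $|M|=(M^\dagger M)^{1/2}$, this gives

$$
2\langle M,HM\rangle\ge\langle|M|,H|M|\rangle+\langle|M^\dagger|,H|M^\dagger|\rangle.\tag{4}
$$

The inequality in (A) follows, and it shows that $E(0)$ is the minimum of $H$ over all sectors.

The ground space at $N_e=N_h=n$ is spanned by Hermitian matrices. If $M$ is one of them, then by (4) the nonnegative matrix $P=|M|-M$ also lies in the ground space. Take the expectation of the eigenvalue equation for $P$ in a vector $w\in\ker P$. This gives $\sum_v\int\langle w|\rho(v_z)P\rho(v_z)|w\rangle dz=0$. Hence $\ker P$ is invariant under every $\rho(\varphi_z)$, and so under all one-body operators. These act irreducibly on the $n$-particle space, so any nonnegative matrix in the ground space is zero or positive definite.

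It follows that $M$ is definite. Two definite matrices cannot be orthogonal, and $\mathrm{Tr}\,M\ne0$. This proves (A). In particular the ground state is analytic in $d$, with no level crossing at any fixed imbalance. The argument needs only $\tilde V>0$, so it also covers the unscreened interaction.

We next consider the occupation of the second layer. For $\delta\le0$ every term of (1) is nonnegative and the vacuum has zero energy. It thus suffices to prove (2) for $0\le\delta\le\delta_0$.

For $\delta>0$, let $M^2$ be the density matrix in which each orbital is occupied independently with probability $p$. This $M$ commutes with every $\rho(v)$, so $E(0)\le(Cp^2-\delta p)N_\phi$. Optimising $p$ and using $E(0)\ge-\delta n$ gives the lower bound in (3).

For the upper bound, note that $\langle K_e\rangle\le\delta N_\phi$ in the ground state. Tile the torus with squares of side about $r$. Then $n$ is at most the number of squares plus the mean number of electron pairs sharing a square. So $n\le1+CN_\phi(r^{-2}+e^{Cr}\delta)$, and we take $r=|\ln\delta|/2C$.

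We now turn to the gap. The ground state energy is not known, so we first need a way to compare with it locally. For a region $B$ define

$$
H_B=\frac12\int_B[\rho_e(\varphi_z)-\rho_h(\varphi_z)]^2dz+K_{e,B}+K_{h,B},
$$

where $K_B$ is $K$ with both integrals restricted to $B$. We claim that, given $r$ and $\eta>0$, there is a $\delta_0>0$ such that

$$
H-E(0)\ge H_B-\eta\,n_B\tag{5}
$$

for $0\le\delta\le\delta_0$, on any torus, whenever $B$ is a union of $n_B$ discs of radius $r$.

The proof of (4) applies equally to $H'=H-H_B$. It is therefore enough to bound $\langle\sqrt\varrho,H'\sqrt\varrho\rangle$ below by $E(0)-\eta n_B$ for every density matrix $\varrho$ on $\mathcal F$. We do so by smoothly emptying $B$.

Take a radial profile equal to $\pi/2$ up to radius $r'>r$ and falling logarithmically to zero at radius $r''$. Let $\theta$ be the maximum of its translates to the $n_B$ centres. Put $\Theta=\Pi\theta\Pi$ and $\omega(x)=\|(\Theta-\theta(x))^2\pi_x\|$. Then $\|(\Theta-\theta(x))\pi_x\|^2\le C\omega(x)$, and

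$$
\omega(x)\le C\iint|\theta(x'')-\theta(x)|\,|\Pi(x'',x')|\,|\theta(x')-\theta(x)|\,|\Pi(x',x)|\,dx'dx''.
$$

Cauchy-Schwarz and $\int|\theta(x+u)-\theta(x)|^2dx\le|u|^2\int|\nabla\theta|^2$ now give

$$
\int\omega\le C\int|\nabla\theta|^2\le\frac{Cn_B}{\ln(r''/r')}.
$$

Let $Ju=(\cos\Theta\,u,\sin\Theta\,u)$, and let $\Gamma:\mathcal F\to\mathcal F\otimes\mathcal F$ be the second quantisation of this isometry. Define $\varrho'$ by tracing $\Gamma\varrho\Gamma^\dagger$ over the second factor. Normal-ordered expectations in $\varrho'$ follow from those in $\varrho$ by the replacement $c(u)\to c(\cos\Theta\,u)$.

Consider first the commutator terms of $H'$. By Lieb's concavity theorem, $\mathrm{Tr}\sqrt{\varrho_1}\sqrt{\varrho_2}$ does not decrease under a partial trace [13]. Apply this to $\Gamma\varrho\Gamma^\dagger$ and its conjugate by $\exp(it\,\widehat{a\oplus a})$, with $a$ Hermitian. To order $t^2$ it gives

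$$
\|[\hat a,\sqrt{\varrho'}]\|_2^2\le\|[\widehat{a\oplus a},\Gamma\sqrt\varrho\,\Gamma^\dagger]\|_2^2
=\|[\hat a',\sqrt\varrho]\|_2^2+2\,\mathrm{Tr}\,\varrho\,\widehat{b^\dagger b}.
$$

The equality comes from splitting the commutator into blocks along the range of $\Gamma$, with

$$
a'=J^\dagger(a\oplus a)J=\tfrac12\big(e^{i\Theta}ae^{-i\Theta}+e^{-i\Theta}ae^{i\Theta}\big),\qquad b=(1-JJ^\dagger)(a\oplus a)J.
$$

We have $\|a'-a\|_1\le\frac12\|[\Theta,[\Theta,a]]\|_1$ and $\|b\|_2\le\|[\Theta,a]\|_2$. For fermions, $\|\hat a\|\le\|a\|_1$.

Now take $a=\Pi v_z\Pi=\int v_z(x)|\pi_x\rangle\langle\pi_x|dx$. Then $\|a\|_1\le C$, and both $\|[\Theta,[\Theta,a]]\|_1$ and $\|[\Theta,a]\|_2^2$ are at most $C\int|v_z|\omega$. After integration over $z$, replacing $\varrho$ by $\varrho'$ raises the commutator terms by at most $C\int\omega$.

For the terms in $K$, Taylor's theorem gives

$$
\|\cos\Theta\,\pi_x-\cos\theta(x)\,\pi_x\|\le\epsilon_x:=C\big(\sin\theta(x)\sqrt{\omega(x)}+\omega(x)\big).
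$$

Write $k=\|c_xc_y\sqrt\varrho\|_2\le C$. Then

$$
\|c_xc_y\sqrt{\varrho'}\|_2^2\le\big(k\cos\theta(x)\cos\theta(y)+C\epsilon_x+C\epsilon_y\big)^2\le k^2+C\omega(x)+C\omega(y).
$$

In the last step the terms linear in $\sqrt\omega$ were absorbed using $1-\cos^2\theta(x)\cos^2\theta(y)\ge\frac12(\sin^2\theta(x)+\sin^2\theta(y))$. Since $U\ge0$ is integrable, these terms also rise by at most $C\int\omega$. The bias term rises by at most $\delta\,\mathrm{Tr}\sin^2\Theta\le C\delta r''^2n_B$.

Finally, $\mathrm{Tr}\,\varrho'c_x^\dagger c_x\le C(\cos^2\theta(x)+\omega(x))$. Hence $\langle\sqrt{\varrho'},H_B\sqrt{\varrho'}\rangle\le C\int\omega+Cr^2e^{-(r'-r)^2/C}n_B$. Using $\sqrt{\varrho'}$ as a trial state for $H$, we obtain

$$
E(0)\le\langle\sqrt\varrho,H'\sqrt\varrho\rangle+Cn_B\Big[r^2e^{-(r'-r)^2/C}+\frac1{\ln(r''/r')}+\delta r''^2\Big].
$$

Choosing $r'$, then $r''$, then $\delta_0$ proves (5).

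To speak of particle positions $x_a$, we enlarge the one-body space of each species from the lowest Landau level to all of $L^2$. We let $H$ act only on the lowest level and put

$$
\mathcal H=H-E(0)+N^\perp\ge N^\perp,
$$

where $N^\perp$ counts the particles outside that level. Physical states keep their excitation energies. It therefore suffices to show that $\langle\mathcal H\rangle\ge\gamma|Q|$ for any state $\Psi$ of the larger space with definite particle numbers and $Q\ne0$.

The field operator splits as $\psi(x)=c_x+\psi^\perp(x)$, with $c_x$ bounded. So for any function $W\ge0$,

$$
\Big\langle\sum_aW(x_a)\Big\rangle\le C\int W+2\,(\sup W)\langle N^\perp\rangle.\tag{6}
$$

Fix a large length $R$. We call a particle a *defect* if it has no opposite particle within distance $R$, or has a like particle within $6R$. If $B$ contains the $6R$-neighbourhood of a region $S$, then

$$
\langle\text{number of defects in }S\rangle\le e^{CR}\langle H_B+N^\perp\rangle+C|S|e^{-R^2/C}.\tag{7}
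$$

We check this for electrons, the case of holes being the same. The mean number of each kind of defect is $\int_S\|P_x\psi(x)\Psi\|^2dx$, where $P_x$ projects onto the relevant condition on the remaining particles. This is at most $2\int_S\|P_xc_x\Psi\|^2dx+2\langle N^\perp\rangle$.

For a like neighbour,

$$
\|P_xc_x\Psi\|^2\le\int_{|y-x|\le6R}\big(2\|c_yc_x\Psi\|^2+C\|\psi^\perp(y)\Psi\|^2\big)dy,
$$

and the lower bound on $U$ gives the contribution to (7).

For a missing partner, put $a_z=\Pi\varphi_z\Pi\ge0$. Then $\int a_z^2dz$ is the scalar $\beta=\mathcal A^{-1}\sum_q\tilde\varphi(q)^2e^{-q^2/2}\ge1/C$. Thus $\pi_x=\beta^{-1}\int a_z(a_z\pi_x)dz$, with $\|a_z\pi_x\|\le Ce^{-|z-x|^2/C}$. For $a\ge0$ we have $c(au)^\dagger c(au)\le\|u\|^2\widehat{a^2}\le\|u\|^2\hat a^2$. Since $P_x$ acts only on holes,

$$
\|P_xc_x\Psi\|\le C\int e^{-|z-x|^2/C}\|P_x\rho_e(\varphi_z)\Psi\|\,dz.
$$

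The region $|z-x|>R/2$ contributes at most $Ce^{-R^2/C}$. In the remaining region $\|P_x\rho_h(\varphi_z)\|\le Ce^{-R^2/C}$, because $P_x$ forbids holes within $R$ of $x$. We may therefore replace $P_x\rho_e$ by $\rho_e-\rho_h$. Squaring and integrating over $x$ completes the proof of (7).

Equations (5) and (7) show that a defect at a known place costs energy. However, even the ground state has an extensive number of virtual defects. We must locate those that carry the excess charge, at a small cost in energy. For this we use a version of the IMS localisation formula [14].

Tile the torus with squares of side between 1 and 2. Let $X$ be the particle configuration with each position rounded to the centre of its square. Give configurations the metric $\|Y-Y'\|^2=\sum_a|y_a-y_a'|^2$. Let $F$ be 1-Lipschitz and symmetric in like particles, and set

$$
G(X)=\mathbb E\,F(X+\xi),
$$

where the components of $\xi$ are independent centred Gaussians of variance $\sigma^2=24$. If $|\vartheta'|\le\lambda$, we claim that the two pieces $\Psi_1=\cos\vartheta(G)\Psi$ and $\Psi_2=\sin\vartheta(G)\Psi$ satisfy

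$$
\langle\Psi_1,\mathcal H\Psi_1\rangle+\langle\Psi_2,\mathcal H\Psi_2\rangle\le\langle\Psi,\mathcal H\Psi\rangle+C\lambda^2\|\Psi\|^2.\tag{8}
$$

The constant does not depend on the number of particles.

To prove this, normal-order $\mathcal H$ and split each $\pi_x$ among the squares. The terms that change $X$ are then moves $\mu$ of one or two particles between specified squares, by a displacement $u_\mu$. Their norms have bounds $t_\mu$ that are symmetric under reversal of the move. The Gaussian decay of $\Pi$ and the integrability of $U$ and $V$ give

$$
\sum t_\mu|u_\mu|^2e^{|u_\mu|^2/\sigma^2}\le C,
$$

where the sum is over moves involving any given initial square.

The splitting multiplies the block of $\mathcal H$ between $X$ and $X'$ by $\cos[\vartheta(G(X))-\vartheta(G(X'))]$. By Schur's test, the error in (8) is therefore at most $\frac12\lambda^2\|\Psi\|^2\sup_X\sum_\mu t_\mu[G(X+u_\mu)-G(X)]^2$. Now

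$$
G(X+u)-G(X)=\int_0^1\mathbb E\Big[u\cdot\nabla F(X+\xi)\,e^{(t\,u\cdot\xi-t^2|u|^2/2)/\sigma^2}\Big]dt.
$$

By Cauchy-Schwarz its square is at most $|u|^2e^{|u|^2/\sigma^2}\sum_{a\text{ moved}}\mathbb E|\nabla_aF(X+\xi)|^2$. Since $\sum_a|\nabla_aF|^2\le1$, (8) follows. We shall also use Gaussian concentration [15]:

$$
\mathbb P\big(F(X+\xi)\ge G(X)+t\big)\le e^{-t^2/2\sigma^2}.\tag{9}
$$

The functions $F$ are built on a hierarchy of scales, an idea taken from the theory of error correction [16]. Put $s=\exp(R^{3/2})$ and

$$
L_0=R,\quad s_0=R/8,\qquad L_k=128C_*s^3(200C_*)^{k-1},\quad s_k=10^{k-1}s\quad(k\ge1),
$$

with $C_*=10^6$. For large $R$ these satisfy

$$
L_{k+1}\ge C_*(L_k+s_{k+1})(s_{k+1}/s_k)^2.\tag{10}
$$

Let $\Lambda_k$ be a maximal $L_k$-separated subset of the torus. Let $k^*\ge1$ be the first level at which it is a single point. We call $y'\in\Lambda_k$ a *child* of $y\in\Lambda_{k+1}$ if $|y'-y|\le4L_{k+1}$. A point has at most 81 parents. A point of level two or higher has at most $C$ children.

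For $y\in\Lambda_0$, let $\mathcal G_0(y)$ be the set of configurations in which each particle within $2R$ of $y$ has exactly one opposite particle within $4R$, and that partner lies within $2R$ of it. Define recursively

$$
F_k(y,Y)=\min\{\mathrm{dist}(Y,\mathcal G_k(y)),\,4s_k\},
$$

$$
\mathcal G_{k+1}(y)=\{Y:\ F_k(y',Y)<3s_k\text{ for every child }y'\text{ of }y\}.
$$

Each $F_k(y,\cdot)$ is symmetric and 1-Lipschitz. We denote its Gaussian average by $G_k(y,\cdot)$.

These functions are local. Say that two configurations *agree* on a disc $D(y,r)$ if every particle lying in the disc in either one has the same position in both. By induction, membership of $\mathcal G_k(y)$ depends only on $D(y,6L_k)$, and $F_k(y,\cdot)$ depends only on $D(y,7L_k)$. The second statement follows from the first because a displacement of norm below $4s_k\le L_k$ cannot bring outside particles into the smaller disc.

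Call $y_1\in\Lambda_1$ *critical* for $Y$ if there is a chain $y_1,\dots,y_{k^*}$, each a child of the next, with $F_k(y_k,Y)=4s_k$ for all $k$. The geometric fact we need is

$$
|Q|\le\#\{\text{particles of }Y\text{ within }5L_1\text{ of a critical point}\}.\tag{11}
$$

We prove it by repairing $Y$ from the top level downwards. At each level we construct a configuration $Y_k$ and a set $\mathcal C_k\subset\Lambda_k$ with two properties.

1. If $y\notin\mathcal C_k$, then $F_k(y,Y_k)<4s_k$.
2. If $y\in\mathcal C_k$, then $Y_k$ agrees with $Y$ on $D(y,7L_k)$ and $F_k(y,Y)=4s_k$. If also $k<k^*$, then $y$ has a parent in $\mathcal C_{k+1}$.

At the top, take $Y_{k^*}=Y$, and put the single point in $\mathcal C_{k^*}$ if its $F_{k^*}$ equals $4s_{k^*}$.

Suppose level $k+1$ has been constructed. For each $y\in\Lambda_{k+1}\setminus\mathcal C_{k+1}$ choose a displacement $u^y$ with $\|u^y\|<4s_{k+1}$ and $Y_{k+1}+u^y\in\mathcal G_{k+1}(y)$. Put $w=7L_k+4s_{k+1}$. Choose a radius $r_y\in[2L_{k+1},3L_{k+1}]$ such that

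$$
\sum_{y'':\,|y''-y|\le7L_{k+1}}\ \sum_{a\in\text{annulus}}|u_a^{y''}|^2\le s_k^2/4.\tag{12}
$$

Here $y''$ runs over $\Lambda_{k+1}\setminus\mathcal C_{k+1}$, and the annulus holds the particles of $Y_{k+1}$ whose distance from $y$ is within $2w$ of $r_y$. Such a radius exists by (10), because the average of the left side over $r_y$ is at most $225\cdot16s_{k+1}^2\cdot4w/L_{k+1}$.

Order the discs $D(y,r_y)$. Move each particle by $u_a^y$, where $y$ labels the first disc containing it, and leave uncovered particles in place. This defines $Y_k$. For $y'\in\Lambda_k$, only particles starting in $D'=D(y',w)$ can reach $D(y',7L_k)$. There are three cases.

* $D'$ straddles the boundary of some $D(y,r_y)$. Then $y'$ is a child of $y$, and $D'$ lies in the annulus. By (12), the actual displacement of the particles in $D'$ differs from $u^y$ by at most $s_k$ in norm. Hence $F_k(y',Y_k)<3s_k+s_k$.
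* $D'$ straddles no boundary and lies in some disc. Then all its particles move by the same $u^y$, and $F_k(y',Y_k)<3s_k$.
* $D'$ meets no disc. Then the point of $\Lambda_{k+1}$ nearest to $y'$ lies in $\mathcal C_{k+1}$, so $Y_k$ agrees with $Y$ on $D(y',7L_k)$. We put $y'$ in $\mathcal C_k$ if $F_k(y',Y)=4s_k$.

This completes the induction. In $Y_0$, any particle within $R$ of a point of $\Lambda_0\setminus\mathcal C_0$ has exactly one opposite particle closer than $3R$, since $4s_0=R/2$. All particles farther than $4R$ from $\mathcal C_0$ therefore belong to disjoint neutral pairs. Within $4R$ of $\mathcal C_0$ the configuration is still $Y$. Every point of $\mathcal C_0$ has a critical parent, and (11) follows.

We can now locate the excess charge in a normalised state $\Psi$ with $Q\ne0$. By (11), $F_{k^*}$ equals $4s_{k^*}$ identically, and so does $G_{k^*}$. Set $Z_{k^*}=\Lambda_{k^*}$.

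For $k=k^*-1,\dots,1$, apply (8) in turn to $G_k(y,\cdot)$ for each child $y$ of a point of $Z_{k+1}$. Let $\vartheta$ rise linearly from 0 at $s_k$ to $\pi/2$ at $2s_k$, and be constant otherwise. Put $y$ in $Z_k$ in the sine branch only. This splits $\Psi$ into branches $\Psi_Z$ with $\sum\|\Psi_Z\|^2=1$. On the support of a branch,

$$
G_k(y)>s_k\ \text{ for }y\in Z_k,\qquad G_k(y)<2s_k\ \text{ for the other children of }Z_{k+1}.
$$

In a nonzero branch every $y\in Z_{k+1}$ has a child in $Z_k$. Indeed, $G_{k+1}(y)>s_{k+1}$ implies that $X+\xi\notin\mathcal G_{k+1}(y)$ with probability above $1/4$. If all children had $G_k<2s_k$, then by (9) this probability would be at most $Ce^{-s_k^2/2\sigma^2}$, which is below $1/4$ for large $R$. Hence $|Z_{k+1}|\le81^k|Z_1|$.

Level $k$ involves at most $C|Z_{k+1}|$ splittings, each costing $C/s_k^2$. As $\sum_k81^k/100^k$ converges,

$$
\langle\Psi,\mathcal H\Psi\rangle\ge\sum_Z\|\Psi_Z\|^2\big(\langle\mathcal H\rangle_Z-Cs^{-2}|Z_1|\big),\tag{13}
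$$

where $\langle\cdot\rangle_Z$ is the normalised expectation in a branch.

We next bound the energy of a branch. Let $y\in Z_1$. Suppose that $D(y,5L_1)$ contains no defect, that rounding and noise move each particle in this disc by less than $R/2$, and that they bring no outside particle into $D(y,4L_1+6R)$. Then $X+\xi$ lies in $\mathcal G_0(y')$ for every child $y'$, and so in $\mathcal G_1(y)$. The conditions on the noise fail with probability at most $\sum_aW_y(x_a)$, where

$$
W_y(x)=Ce^{-R^2/C}\exp\big[-(|x-y|-5L_1)_+^2/C\big].
$$

Since $G_1(y)>s_1$, on the support of the branch we have

$$
\tfrac14\le\#\{\text{defects in }D(y,5L_1)\}+\sum_aW_y(x_a).
$$

Sum this over $y\in Z_1$, noting that the discs have bounded overlap. Apply (6), (7) and (5), with $B=\bigcup_{y\in Z_1}D(y,6L_1)$. The result is

$$
\tfrac14|Z_1|\le e^{CR}\big(\langle\mathcal H\rangle_Z+\eta|Z_1|\big)+CL_1^2e^{-R^2/C}|Z_1|.
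$$

Because $s=\exp(R^{3/2})$, both $L_1^2e^{-R^2/C}$ and $e^{CR}s^{-2}$ tend to zero as $R$ grows. We fix $R$ large and then $\eta$ small, which determines $\delta_0$ through (5). The last inequality and (13) then give

$$
|Z_1|\le e^{CR}\langle\mathcal H\rangle_Z,\qquad\langle\Psi,\mathcal H\Psi\rangle\ge\tfrac12\sum_Z\|\Psi_Z\|^2\langle\mathcal H\rangle_Z.\tag{14}
$$

It remains to compare $|Z_1|$ with the charge. Fix $X$ in the support of a branch and apply (11) to $Y=X+\xi$. For any critical chain, either $y_1\in Z_1$, or there is a highest level $k$ with $y_k\notin Z_k$. In the second case $y_k$ is a child of $Z_{k+1}$ with $G_k(y_k)<2s_k$ and $F_k(y_k,Y)=4s_k$. For a given child this has probability at most $e^{-2s_k^2/\sigma^2}$, by (9). The particles counted through that chain lie within $10L_k$ of $y_k$.

Averaging (11) over $\xi$ and using Cauchy-Schwarz gives $|Q|\le\sum_aW(x_a)$, where

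$$
W(x)=\sum_{y\in Z_1}p_1(x,y)+\sum_{k\ge1}\ \sum_{y\text{ child of }Z_{k+1}}e^{-s_k^2/\sigma^2}p_k(x,y)
$$

and $p_k(x,y)=C\exp[-(|x-y|-10L_k)_+^2/C]$. The separation of the points of $\Lambda_k$ gives $\sup W\le C$. Also

$$
\int W\le C|Z_1|\Big(L_1^2+\sum_k81^kL_k^2e^{-s_k^2/\sigma^2}\Big),
$$

and the series converges. With $R$ now fixed, (6) and (14) yield

$$
|Q|\le C\big(|Z_1|+\langle N^\perp\rangle_Z\big)\le C\langle\mathcal H\rangle_Z
$$

in every nonzero branch. The second inequality in (14) then gives $\langle\Psi,\mathcal H\Psi\rangle\ge\gamma|Q|$. This completes the proof of (B).

In summary, the single layer ν=1 state passes into a bilayer state of finite minority density without closing its charge gap. This establishes, near complete imbalance, the continuity seen in Ref. [3], and extends it to every layer separation. Within this model no separation is large enough to make the ν=1 bilayer compressible at all imbalances. The proof makes no assumption about the neutral spectrum or about whether the excitons are fluid or crystalline.

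The constants $\delta_0$ and $\gamma$ are not quantitative, and (B) uses symmetric gate screening. We have not proved a size-independent gap at balance, interlayer phase coherence, or anything about ν=3/2. At balance we have only (A), which forbids ground state level crossings at fixed layer populations in a finite system but allows a transition in the thermodynamic limit.
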